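\documentclass[a4paper,12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{A Short Proof of the Total Variation Bounds for Subsampled Bayesian ETEL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhao and Tang showed that the Bayesian exponentially tilted empirical likelihood (ETEL) posterior can be approximated in total variation by averaging mini-batch pseudo-likelihoods built with a control variate. We give a short proof of this theorem, with the same rate and no stronger assumptions. The proof compares the two pseudo-likelihoods at one parameter value at a time. It needs no chaining, no uniform control of the mini-batch, and no normal approximation of the posterior. Discontinuous, over-identified and intractable moment functions are covered by a single argument. The same two lemmas also yield their total variation bound for naive subsampling. The only outside results used are the inequalities of Bernstein and Pinsker.
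\end{abstract}

\section{Introduction}

A moment condition $\E[g(X,\theta)]=0$ identifies a parameter without specifying a likelihood. Bayesian ETEL \citep{S05} turns such a condition into a pseudo-posterior, at the price of an entropy minimization over all $n$ observations for every $\theta$. \citet{ZTa}, hereafter ZT, proposed to solve this problem on a random mini-batch of size $m$ and to average the resulting pseudo-likelihoods. Their main result (Theorem~2 there) concerns mini-batch moments recentered at a reference point. It bounds the total variation distance between the averaged and the full-data pseudo-posterior, even when $g$ is discontinuous in $\theta$.

The proof in ZT is, to our knowledge, the only one available. It establishes uniform concentration for both the data and the mini-batch, through entropy integrals, Talagrand's inequality, local Rademacher complexities and peeling. It then bounds the ETEL dual variable uniformly, separately for each surrogate. Finally it integrates the errors against a Gaussian approximation of the full-data posterior. We show that the theorem can be proved without this machinery.

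\subsection{Approach and Contributions}

Let $W(\theta)$ and $\wt W(\theta)$ be the full-data and the averaged pseudo-likelihood, scaled to lie in $[0,1]$, and let $\epsilon$ be the claimed rate. We prove the pointwise inequality
\begin{equation}\label{eq:key}
|\wt W(\theta)-W(\theta)|\lesssim \epsilon\,W(\theta)+n^{-1}\int W\pi
\qquad\text{for every }\theta,
\end{equation}
and integrate it against the prior $\pi$. Three observations make this quick.
\begin{enumerate}
\item The average over mini-batches is taken at a fixed $\theta$, so the set of bad mini-batches may depend on $\theta$. Since $\int W\pi$ is only polynomially small, Bernstein's inequality makes that set negligible.
\item Near the true parameter, the log-ratio of the two pseudo-likelihoods is a centered variable of size $\sqrt\epsilon$ plus an error of size $\epsilon$. This is seen by completing a square. The shape of the posterior plays no role.
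\item Up to a cubic error, the log-ETEL of a list of vectors depends only on their mean and covariance. This deterministic fact serves every surrogate, and the recentering does not change the covariance.
\end{enumerate}

We obtain all four total variation theorems of ZT: their Theorems~1, 2 and~4, and the first-order result in their Appendix~A. Their statements on posterior means and covariances (their Corollary~1 and Theorem~3) are not treated here. No lemma of ZT is used.

\subsection{Related Work}

The constructions and the rates are due to ZT, who build on the non-smooth ETEL theory of \citet{TY}. The use of a mean-zero leading error to gain an order is also in their proof, and in their later study of Gibbs posteriors with additive losses \citep{ZTb}. For ordinary likelihoods, \citet{QKVT} and \citet{LST} bound the error of a posterior built from an averaged likelihood through moments of the log-likelihood error at each $\theta$. Our first observation is in that spirit, and in that of \citet{IH}.

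Our two lemmas are of a standard kind. Quadratic expansions of empirical likelihoods are classical \citep{O01,S07}, as is locating a minimizer by examining a small sphere \citep{HP}. Lemma~\ref{lem:data} combines the ghost sample of \citet{VC} with a quadratic offset, as in \citet{LRS}; see also \citet{P03}. \citet[Lemma~21]{LHJ} prove a uniform Bernstein inequality in much the same way. The contribution of this paper is the reduction of the theorems to these two facts.

\subsection{Notation}

The data $X_1,\dots,X_n$, $n\ge3$, are i.i.d.\ with law $P$ and empirical measure $P_n$. We write $Qf=\int f\,dQ$, and $|\cdot|$ for the Euclidean or Frobenius norm. Throughout,
\[
g_\theta=g(\cdot,\theta),\qquad t=|\theta-\theta^*|,\qquad L=\log n,\qquad r_N=\sqrt{(\log N)/N},
\]
where $\theta^*$ is the true parameter. The symbols $\E_*$ and $\Pr_*$ are conditional on the data. The constants $c$, $C$ and those in $\lesssim$ and $O(\cdot)$ depend only on the model and the prior. As in ZT, suprema over $\theta$ are taken to be measurable. We set $\TV=1$ if a normalizing constant vanishes; the proofs show that this does not happen when the bounds are small.

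\subsection{Organization}

Section~\ref{sec:def} defines the pseudo-posteriors, Section~\ref{sec:res} states the theorems, and Section~\ref{sec:disc} discusses other criteria. The theorems are proved in Appendix~\ref{app:main} and the two lemmas in Appendix~\ref{app:tech}.

\section{Full-data and Subsampled Pseudo-posteriors}\label{sec:def}

\subsection{Full-data Pseudo-posterior}

Given $y_1,\dots,y_N\in\R^p$, let $w$ minimize $\sum_j w_j\log(Nw_j)$ over probability vectors with $\sum_j w_jy_j=0$. Put
\[
\ell(y_1,\dots,y_N)=-\frac1N\sum_{j=1}^N\log(Nw_j)\in[0,\infty],
\]
with $\ell=\infty$ if no such vector exists. The ETEL $\prod_jw_j$ equals $N^{-N}e^{-N\ell}$. For a moment function $g:\mathcal X\times\Theta\to\R^p$ and a prior density $\pi$ on $\Theta\subset\R^d$, define
\[
\pi_\alpha(\theta)\propto\pi(\theta)e^{-\alpha\ell_n(\theta)},\qquad
\ell_n(\theta)=\ell\big(g_\theta(X_1),\dots,g_\theta(X_n)\big).
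\]
The Bayesian ETEL posterior is $\pi_n$. Densities are extended by zero outside $\Theta$.

\subsection{Subsampled Pseudo-posteriors}

Draw $\wt X_1,\dots,\wt X_m$ independently from $P_n$, and let $\wt P$ be their empirical measure. A surrogate moment function $\wt g_\theta$ defines
\[
\wt\pi_\alpha(\theta)\propto\pi(\theta)\,\E_*e^{-\alpha\wt\ell(\theta)},\qquad
\wt\ell(\theta)=\ell\big(\wt g_\theta(\wt X_1),\dots,\wt g_\theta(\wt X_m)\big).
\]
The \emph{naive} surrogate is $\wt g_\theta=g_\theta$. Given a reference point $\theta^\dagger\in\Theta$, which may depend on the data, the \emph{zero-order control variate} is
$\wt g_\theta=g_\theta-(\wt P-P_n)g_{\theta^\dagger}$.

In the \emph{intractable} case, $g(x,\theta)=\E\,h(x,Z,\theta)$ with $Z\sim\mu_z$, and one also draws $Z_1,\dots,Z_k$ from $\mu_z$, independently of each other and of the mini-batch. Define
\[
R_\theta(x,z)=
\begin{cases}
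h(x,z,\theta)-h(x,z,\theta^\dagger)&\text{(zero order)},\\
h(x,z,\theta)-h(x,z,\theta^\dagger)-J_\theta h(x,z,\theta^\dagger)(\theta-\theta^\dagger)&\text{(first order)},
\end{cases}
\]
where $J_\theta$ is the Jacobian. With $\bar R_\theta(x)=\E R_\theta(x,Z)$, both control variates of ZT can be written as
\begin{equation}\label{eq:sur}
\wt g_\theta=g_\theta+\zeta_\theta-(\wt P-P_n)(g_\theta-\bar R_\theta),\qquad
\zeta_\theta(x)=\frac1k\sum_{l=1}^kR_\theta(x,Z_l)-\bar R_\theta(x).
\end{equation}
The tractable zero-order surrogate is the case $h=g$, in which $\zeta_\theta=0$.

\section{Theoretical Results and Their Consequences}\label{sec:res}

The assumptions are those of ZT. Write $\mathcal G(\theta)=Pg_\theta$ and $\Delta_\theta=Pg_\theta g_\theta^T$.

\subsection{Tractable Moment Functions}

\begin{assumption}\label{A1}
$\Theta$ is compact, and the interior point $\theta^*$ is the only zero of $\mathcal G$. The map $\mathcal G$ is twice continuously differentiable with bounded derivatives, and $H=J_\theta\mathcal G(\theta^*)$ has rank $d$. The matrix $\Delta=\Delta_{\theta^*}$ is positive definite and $\pi(\theta^*)>0$. Near $\theta^*$, $|\Delta_\theta-\Delta|+|\pi(\theta)-\pi(\theta^*)|\lesssim t$.
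\end{assumption}

\begin{assumption}\label{A2}
$g$ is bounded, and $P|g_\theta-g_{\theta^*}|^2\lesssim t^{2\beta}$ for some $\beta\in(0,1]$. For all $N$ and $x_1,\dots,x_N$, the $\varepsilon$-covering number of $\Theta$ in the pseudo-metric
$\big(N^{-1}\sum_i|g_\theta(x_i)-g_{\theta'}(x_i)|^2\big)^{1/2}$
is at most $1\vee C(N/\varepsilon)^C$.
\end{assumption}

\begin{assumption}\label{A3}
$\sup_x|g_\theta(x)-g_{\theta^*}(x)|\lesssim t^{\beta_1}$ for some $\beta_1\in[0,1]$.
\end{assumption}

Each theorem below holds on the event $\mathcal B$ of Lemma~\ref{lem:data}. This event has probability at least $1-n^{-2}$ and does not depend on $m$, $k$, $\alpha$ or $\theta^\dagger$.

Put $V=H^T\Delta^{-1}H$ and $\mathcal S=V^{-1}H^T\Delta^{-1}$. For $Q\in\{P_n,\wt P\}$, put
\[
b_Q=Qg_{\theta^*},\quad \wh\theta_Q=\theta^*-\mathcal Sb_Q,\quad G_Q=(I-H\mathcal S)b_Q,\quad
\omega_Q=e^{-\alpha G_Q^T\Delta^{-1}G_Q/2}.
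\]
If $d=p$, then $\omega_Q=1$.

\begin{theorem}[Naive construction; ZT, Theorem 1]\label{th:naive}
Suppose Assumptions~\ref{A1} and~\ref{A2} hold and $2\le m\le n$. If $d<p$, suppose also that $\alpha\lesssim m\wedge(n/L)$. Then on $\mathcal B$ the naive surrogate satisfies
\[
\TV\bigg(\wt\pi_\alpha,\ \frac{\E_*\big[\omega_{\wt P}\,\pi_\alpha(\cdot+\wh\theta_{P_n}-\wh\theta_{\wt P})\big]}{\E_*\,\omega_{\wt P}}\bigg)
\lesssim\delta:=\alpha^{-\beta/2}+\alpha r_m^{2+\beta}.
\]
\end{theorem}

The condition $m\le n$ is implicit in ZT, whose proof uses $r_n\lesssim r_m$. The next statement is the main theorem.

\begin{theorem}[Zero-order control variate; ZT, Theorem 2]\label{th:main}
Suppose Assumptions~\ref{A1}--\ref{A3} hold. On $\mathcal B$, whenever $|\theta^\dagger-\int\theta\,\pi_n(\theta)\,d\theta|\le\tau$,
\[
\TV(\wt\pi_n,\pi_n)\lesssim\frac{L^{3/2}}{\sqrt n}+\frac{L^3}{m}
+\frac{nL^2}{m}\big(\tau^{2\beta}+r_n^{2\beta}\big)
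+\frac{nL^3}{m^2}\big(\tau^{2\beta_1}+r_n^{2\beta_1}\big).
\]
\end{theorem}

\begin{remark}
Our $\tau$ is their $C_{m,n}$. The bound, including the powers of $\log n$, is the one reached at the end of their proof. Their hypothesis $m\ge n^\gamma$ is not needed.
\end{remark}

\subsection{Intractable Moment Functions}

\begin{assumption}\label{A4}
$h$ is twice differentiable in $\theta$, and $h$ and its first two derivatives are bounded uniformly in $(x,z,\theta)$.
\end{assumption}

As in ZT, this is understood to give the Lipschitz and Taylor bounds for $h$ throughout $\Theta$, as it does when it holds on a neighborhood of $\Theta$. It implies Assumptions~\ref{A2} and~\ref{A3} with $\beta=\beta_1=1$.

\begin{theorem}[Intractable moments; ZT, Theorems 4 and 5]\label{th:intr}
Suppose Assumptions~\ref{A1} and~\ref{A4} hold. On $\mathcal B$, whenever $|\theta^\dagger-\int\theta\,\pi_n(\theta)\,d\theta|\le\tau$,
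\[
\TV(\wt\pi_n,\pi_n)\lesssim\frac{L^{3/2}}{\sqrt n}+\frac{L^3}{m\wedge k}+\frac{nL^2\tau^{2j}}{m\wedge k},
\]
where $j=1$ for the zero-order and $j=2$ for the first-order control variate.
\end{theorem}

\begin{remark}\label{rem:sharp}
One more Taylor term replaces $L^{3/2}/\sqrt n$ by $L^2/n$ in Theorems~\ref{th:main} and~\ref{th:intr} (Appendix~\ref{app:sharp}). For $\beta=\beta_1=1$, $\tau\lesssim r_n$ and $m\le n$, the bound in Theorem~\ref{th:main} then becomes $L^3/m$.
\end{remark}

\section{Discussion}\label{sec:disc}

The proofs of the three theorems use ETEL only through the two conclusions of Lemma~\ref{lem:etel}. They therefore apply to any criterion with those properties.

Empirical likelihood is an example. Its criterion $\ell_{\rm EL}$ is the minimum of $-N^{-1}\sum_j\log(Nw_j)$ over feasible $w$, so part~(a) has the same proof and $\ell_{\rm EL}\le\ell$. In the setting of part~(b), put $u=\Sigma^{-1}a$. For feasible $w$, Jensen's inequality gives $\sum_j\log\{Nw_j(1+u^Ty_j)\}\le0$. Hence
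\[
\ell_{\rm EL}\ge\frac1N\sum_j\log(1+u^Ty_j)=\tfrac12a^T\Sigma^{-1}a+O(|a|^3),
\]
and part~(b) follows. So the three theorems also hold for Bayesian empirical likelihood, as ZT anticipated. Unbounded moment functions and growing dimension are not covered by our argument.

\begin{thebibliography}{99}
\bibitem[Boucheron et~al.(2013)]{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem[Hjort and Pollard(1993)]{HP} N.~L. Hjort and D.~Pollard. Asymptotics for minimisers of convex processes. Technical report, 1993. arXiv:1107.3806.
\bibitem[Ibragimov and Has'minskii(1981)]{IH} I.~A. Ibragimov and R.~Z. Has'minskii. \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem[Li et~al.(2026)]{LHJ} Y.~Li, H.~Han and K.-S. Jun. Sign betting for misspecified regression: variance adaptivity and optimal approximation. arXiv:2610.20903, 2026.
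\bibitem[Liang et~al.(2015)]{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{Conference on Learning Theory}, 2015.
\bibitem[Lie et~al.(2018)]{LST} H.~C. Lie, T.~J. Sullivan and A.~L. Teckentrup. Random forward models and log-likelihoods in Bayesian inverse problems. \emph{SIAM/ASA J. Uncertain. Quantif.}, 6, 2018.
\bibitem[Owen(2001)]{O01} A.~B. Owen. \emph{Empirical Likelihood}. Chapman and Hall/CRC, 2001.
\bibitem[Panchenko(2003)]{P03} D.~Panchenko. Symmetrization approach to concentration inequalities for empirical processes. \emph{Ann. Probab.}, 31, 2003.
\bibitem[Quiroz et~al.(2019)]{QKVT} M.~Quiroz, R.~Kohn, M.~Villani and M.-N. Tran. Speeding up MCMC by efficient data subsampling. \emph{J. Amer. Statist. Assoc.}, 114, 2019.
\bibitem[Schennach(2005)]{S05} S.~M. Schennach. Bayesian exponentially tilted empirical likelihood. \emph{Biometrika}, 92, 2005.
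\bibitem[Schennach(2007)]{S07} S.~M. Schennach. Point estimation with exponentially tilted empirical likelihood. \emph{Ann. Statist.}, 35, 2007.
\bibitem[Tang and Yang(2022)]{TY} R.~Tang and Y.~Yang. Bayesian inference for risk minimization via exponentially tilted empirical likelihood. \emph{J. R. Stat. Soc. Ser. B}, 84, 2022.
\bibitem[Vapnik and Chervonenkis(1971)]{VC} V.~N. Vapnik and A.~Ya. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.}, 16, 1971.
\bibitem[Zhao and Tang(2026a)]{ZTa} W.~Zhao and R.~Tang. Subsampled pseudo-posteriors for scalable Bayesian moment-condition inference. arXiv:2609.05308, 2026.
\bibitem[Zhao and Tang(2026b)]{ZTb} W.~Zhao and R.~Tang. Subsampling approximations to Gibbs posteriors with non-smooth losses. arXiv:2611.38721, 2026.
\end{thebibliography}

\appendix
\begin{center}{\bf\Large Appendix}\end{center}

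\section{Proof of the Main Results}\label{app:main}

\subsection{Auxiliary Lemmas}

We use two textbook inequalities \citep{BLM}. \emph{Pinsker's inequality} states that $\|w-w'\|_1^2\le2\,\mathrm{KL}(w'\|w)$ for probability vectors. \emph{Bernstein's inequality} states that the average of $N$ i.i.d.\ centered variables, bounded by $b$ and with variance at most $\sigma^2$, has absolute value at most $\sigma\sqrt{2x/N}+bx/N$ with probability at least $1-2e^{-x}$. We apply it coordinatewise. If $x\lesssim N$, the bound is $O(b\sqrt{x/N})$.

\begin{lemma}\label{lem:etel}
Let $y_1,\dots,y_N\in\R^p$ have norm at most $M$, mean $a$ and covariance $\Sigma=N^{-1}\sum_j(y_j-a)(y_j-a)^T$. Write $\ell=\ell(y_1,\dots,y_N)$.
\begin{enumerate}
\item[(a)] $\ell\ge|a|^2/(2M^2)$.
\item[(b)] For each $\kappa>0$ there are $c,C>0$, depending only on $M$ and $\kappa$, such that $\Sigma\succeq\kappa I$ and $|a|\le c$ imply $|\ell-\frac12a^T\Sigma^{-1}a|\le C|a|^3$.
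\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:data}
Under Assumption~\ref{A2}, there is an event $\mathcal B$ of probability at least $1-n^{-2}$ on which, for all $\theta\in\Theta$,
\begin{align}
|(P_n-P)g_\theta|+|(P_n-P)g_\theta g_\theta^T|&\lesssim r_n,\label{B1}\\
P_n|g_\theta-g_{\theta^*}|^2&\lesssim t^{2\beta}+r_n^2,\label{B2}\\
|(P_n-P)(g_\theta-g_{\theta^*})|&\lesssim r_n(t^\beta+r_n).\label{B3}
\end{align}
\end{lemma}

From now on the data are fixed in $\mathcal B$. Taylor's formula near $\theta^*$, and compactness elsewhere, give a constant $c_0>0$ with
\begin{equation}\label{eq:G}
c_0t\le|\mathcal G(\theta)|\lesssim t\qquad(\theta\in\Theta).
\end{equation}
For nonnegative functions $f,\wt f$ with positive integrals, the triangle inequality gives
\begin{equation}\label{eq:norm}
\TV\Big(\frac{\wt f}{\int\wt f},\frac{f}{\int f}\Big)\le\frac{\int|\wt f-f|}{\int f}.
\end{equation}

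\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:intr}}\label{app:cv}

Write $r=r_n$ and $\rho=\tau+r$. Let $\nu=m$ in Theorem~\ref{th:main} and $\nu=m\wedge k$ in Theorem~\ref{th:intr}. Define
\[
\eta=\begin{cases}
\rho^\beta\sqrt{L/m}+\rho^{\beta_1}L/m&\text{(Theorem~\ref{th:main})},\\
\rho\sqrt{L/\nu}&\text{(Theorem~\ref{th:intr}, zero order)},\\
(\rho^2+r)\sqrt{L/\nu}&\text{(Theorem~\ref{th:intr}, first order)},
\end{cases}
\qquad
\epsilon=Lr+\frac{L^3}{\nu}+nL\eta^2 .
\]
Since $nr^2=L$, in each case $\epsilon$ is at most a constant times the claimed bound. As $\TV\le1$, we may assume $\epsilon\le\epsilon_0$, where the small constant $\epsilon_0$ is chosen last. Then $n$ is large, $L/\nu\le\epsilon_0$ and $\eta\le\sqrt{\epsilon_0}\,r$. Put
\[
W(\theta)=e^{-n\ell_n(\theta)},\qquad\wt W(\theta)=\E_*e^{-n\wt\ell(\theta)},
\]
and let the constant $M$ bound both $|g|$ and $|\wt g|$.

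\paragraph{1. The full-data posterior.}
Let $a$ and $\Sigma$ be the mean and covariance of $g_\theta$ under $P_n$. By \eqref{B1}, we have $a=\mathcal G(\theta)+O(r)$ everywhere and $\Sigma=\Delta+O(t+r)$ near $\theta^*$. For $t\le r$, Lemma~\ref{lem:etel}(b) gives $n\ell_n\lesssim nr^2=L$. This ball has prior mass at least $cr^d$. So there is a constant $A\ge2$ with
\begin{equation}\label{eq:Z}
\int W\pi\ge n^{2-A}.
\end{equation}
By \eqref{eq:G}, we can fix a constant $K\ge1$ so large that
\begin{equation}\label{eq:K}
|a|\ge\frac{c_0t}{2}\quad\text{and}\quad\exp\Big(-\frac{n(c_0t/4)^2}{2M^2}\Big)\le n^{-A}\qquad\text{whenever }t\ge Kr.
\end{equation}
For such $t$, Lemma~\ref{lem:etel}(a) gives $W\le n^{-A}$. Hence $\pi_n$ has mass at most $n^{-2}$ on $\{t\ge Kr\}$, and its mean is within $O(r)$ of $\theta^*$. Therefore $|\theta^\dagger-\theta^*|\lesssim\rho$.

\paragraph{2. One event for each $\theta$.}
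Fix $\theta\in\Theta$. Let $\wt a$ and $\wt\Sigma$ be the mean and covariance of $\wt g_\theta$ under $\wt P$. By \eqref{eq:sur},
\[
\xi:=\wt a-a=(\wt P-P_n)\bar R_\theta+\wt P\zeta_\theta,\qquad
\wt\Sigma=\Cov_{\wt P}(g_\theta+\zeta_\theta).
\]
Put $\Xi=(\wt P-P_n)(g_\theta-a)(g_\theta-a)^T$. Both $\xi$ and $\Xi$ are bounded and have mean zero under $\E_*$. There is an event $\mathcal E_\theta$, with $\Pr_*(\mathcal E_\theta^c)\le n^{-A}$, on which
\begin{equation}\label{eq:E}
|\xi|+\max_{i\le n}|\zeta_\theta(X_i)|\lesssim\eta\,(1+t/r),\qquad
|(\wt P-P_n)g_\theta|+|\Xi|\lesssim\sqrt{L/m}.
\end{equation}
Indeed, apply Bernstein's inequality with $x=(A+2)L$. The second bound needs only that $g$ is bounded. For the first, note that $t^\gamma\le\rho^\gamma(1+t/r)$ for $0\le\gamma\le1$.
\begin{itemize}
\item In Theorem~\ref{th:main}, $\zeta_\theta=0$ and $\bar R_\theta=g_\theta-g_{\theta^\dagger}$. Apply \eqref{B2} and Assumption~\ref{A3} at both $\theta$ and $\theta^\dagger$. They give $(P_n|\bar R_\theta|^2)^{1/2}\lesssim t^\beta+\rho^\beta$ and $\sup|\bar R_\theta|\lesssim t^{\beta_1}+\rho^{\beta_1}$. These serve as $\sigma$ and $b$.
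\item In Theorem~\ref{th:intr}, $\sup|R_\theta|\lesssim t+\rho$ at zero order, and $\sup|R_\theta|\lesssim t^2+\rho^2\lesssim(\rho^2+r)(1+t/r)$ at first order. Apply the inequality to $(\wt P-P_n)\bar R_\theta$ and to each of the $n$ averages $\zeta_\theta(X_i)$.
\end{itemize}

\paragraph{3. The region $t\ge Kr$.}
On $\mathcal E_\theta$ we have $|\xi|\lesssim\sqrt{\epsilon_0}\,t$. So $|\wt a|\ge c_0t/4$ by \eqref{eq:K}, and $e^{-n\wt\ell}\le n^{-A}$ by Lemma~\ref{lem:etel}(a). Off $\mathcal E_\theta$ we use $e^{-n\wt\ell}\le1$. Thus $W$ and $\wt W$ both lie in $[0,2n^{-A}]$.

\paragraph{4. The region $t<Kr$.}
Here $|a|\lesssim r$ and $\Sigma=\Delta+O(r)$, so $u=\Sigma^{-1}a$ satisfies $|u|\lesssim r$. On $\mathcal E_\theta$ we have $|\xi|\lesssim\eta\le r$ and
\[
\wt\Sigma=\Cov_{\wt P}(g_\theta)+O(\eta)=\Sigma+\Xi+O(\eta+L/m).
\]
In particular, $\wt\Sigma\succeq\kappa I$ for a constant $\kappa>0$, and Lemma~\ref{lem:etel}(b) applies to both samples. Put $v=\wt a-\wt\Sigma u=\xi-(\wt\Sigma-\Sigma)u$, so that $|v|\lesssim\eta+r\sqrt{L/m}$. Completing the square gives the identity
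\[
\wt a^T\wt\Sigma^{-1}\wt a-a^T\Sigma^{-1}a=2u^T\xi-u^T(\wt\Sigma-\Sigma)u+v^T\wt\Sigma^{-1}v.
\]
Let $S=n\big(u^T\xi-\frac12u^T\Xi u\big)$, and note that $\E_*S=0$. On $\mathcal E_\theta$,
\begin{align}
|n(\wt\ell-\ell_n)-S|&\lesssim nr^3+nr^2(\eta+L/m)+n|v|^2\lesssim Lr+L^2/m+n\eta^2\le\epsilon,\label{eq:rem}\\
S^2&\lesssim n^2r^2\eta^2+n^2r^4L/m=nL\eta^2+L^3/m\le\epsilon.\notag
\end{align}
Hence $e^{-n\wt\ell}=W\,(1-S+O(\epsilon))$ on $\mathcal E_\theta$. Off $\mathcal E_\theta$, we have $|e^{-n\wt\ell}-W(1-S)|\le2+|S|\lesssim n$. Therefore
\[
|\wt W-W|=\big|\E_*\big[e^{-n\wt\ell}-W(1-S)\big]\big|\lesssim\epsilon W+n^{1-A}.
\]

\paragraph{5. Conclusion.}
Steps~3 and~4, together with \eqref{eq:Z}, prove \eqref{eq:key}. Integrating against $\pi$ and using \eqref{eq:norm} gives $\TV(\wt\pi_n,\pi_n)\lesssim\epsilon+n^{-1}\lesssim\epsilon$. \qed

\subsection{Proof of Theorem~\ref{th:naive}}

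Now write $r=r_m$. Considering $\alpha\le r^{-2}$ and $\alpha>r^{-2}$ separately shows that $\delta\ge r^\beta\ge r$. We may assume that $\delta$ is below a small constant. Then $\alpha$ and $m$ are large, $r_n\le r$, and $\alpha\le r^{-3}\le m^{3/2}$.

For $Q\in\{P_n,\wt P\}$, let $\ell_Q(\theta)$ be the corresponding one of $\ell_n(\theta)$ and $\wt\ell(\theta)$. Since $H^T\Delta^{-1}G_Q=0$,
\begin{align*}
q_Q(\theta)&:=\tfrac12\big|\Delta^{-1/2}\{b_Q+H(\theta-\theta^*)\}\big|^2\\
&\phantom{:}=\tfrac12(\theta-\wh\theta_Q)^TV(\theta-\wh\theta_Q)+\tfrac12G_Q^T\Delta^{-1}G_Q.
\end{align*}
We first show that, for both choices of $Q$,
\begin{equation}\label{eq:bvm}
\E_*\int_{\R^d}\big|\pi(\theta)e^{-\alpha\ell_Q(\theta)}-\pi(\theta^*)e^{-\alpha q_Q(\theta)}\big|\,d\theta\lesssim\alpha^{-d/2}\delta.
\end{equation}

\paragraph{1. Regular points.}
For a large constant $C_1$, call $\theta\in\Theta$ \emph{regular} for $Q$ if
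\[
|b_Q|\le C_1r,\quad|(Q-P)g_\theta g_\theta^T|\le C_1r,\quad|(Q-P)(g_\theta-g_{\theta^*})|\le C_1r(t^\beta+r).
\]
By \eqref{B1} and \eqref{B3}, every $\theta$ is regular for $P_n$. By Bernstein's inequality with the variance bound \eqref{B2}, each fixed $\theta$ is then regular for $\wt P$ with probability at least $1-m^{-d-1}$.

By Fubini's theorem, irregular points contribute $O(m^{-d-1})$ to \eqref{eq:bvm}. So do the points outside $\Theta$ on the event $|b_Q|>C_1r$. This is acceptable, because $m^{-d-1}\le\alpha^{-d/2}r$. We may therefore assume $|b_Q|\le C_1r$ and discard irregular points. Then $s=|\theta-\wh\theta_Q|$ satisfies $|s-t|\lesssim r$. Fix a small constant $t_0$; we may assume that $r$ is much smaller than $t_0$.

\paragraph{2. The region $t\le t_0$.}
At a regular point,
\[
Qg_\theta=b_Q+H(\theta-\theta^*)+O\big((t+r)^{1+\beta}\big),\qquad\Cov_Q(g_\theta)=\Delta+O(t+r).
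\]
So Lemma~\ref{lem:etel}(b) gives $|\ell_Q-q_Q|\lesssim s^{2+\beta}+r^{2+\beta}$. Since $q_Q\gtrsim s^2$ and $t_0$ is small, $\ell_Q\wedge q_Q\ge cs^2-Cr^{2+\beta}$. We use $\alpha r^{2+\beta}\le1$, the inequality $|e^{-x}-e^{-y}|\le|x-y|e^{-(x\wedge y)}$, and the Lipschitz bound on $\pi$. They bound the integrand in \eqref{eq:bvm} by a constant times
\[
\big(s+r+\alpha s^{2+\beta}+\alpha r^{2+\beta}\big)e^{-c\alpha s^2}.
\]
The integral of this function over $\R^d$ is $O(\alpha^{-d/2}\delta)$.

\paragraph{3. The region $t>t_0$.}
At a regular point, $|Qg_\theta|\ge c_0t_0/2$ by \eqref{eq:G}, so $e^{-\alpha\ell_Q}\le e^{-c\alpha}$ by Lemma~\ref{lem:etel}(a). Also $s\ge t_0/2$ throughout this region, so $e^{-\alpha q_Q}$ has integral $O(e^{-c\alpha})$ over it. Since $e^{-c\alpha}\lesssim\alpha^{-d/2}\delta$, this proves \eqref{eq:bvm}.

\paragraph{4. Conclusion.}
Let $\varphi$ be the density of $N(0,(\alpha V)^{-1})$. Then $\pi(\theta^*)e^{-\alpha q_Q}$ is a fixed positive multiple of $\alpha^{-d/2}\omega_Q\,\varphi(\cdot-\wh\theta_Q)$. Moreover $\omega_{P_n}\gtrsim1$ and $\E_*\omega_{\wt P}\gtrsim1$. This is trivial if $d=p$. If $d<p$, it follows from Jensen's inequality, because $\alpha|b_{P_n}|^2\lesssim\alpha r_n^2\lesssim1$ and $\alpha\E_*|b_{\wt P}|^2\lesssim\alpha(r_n^2+1/m)\lesssim1$. Now \eqref{eq:bvm} and \eqref{eq:norm} give
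\[
\TV\big(\pi_\alpha,\varphi(\cdot-\wh\theta_{P_n})\big)\lesssim\delta,\qquad
\TV\bigg(\wt\pi_\alpha,\frac{\E_*[\omega_{\wt P}\,\varphi(\cdot-\wh\theta_{\wt P})]}{\E_*\omega_{\wt P}}\bigg)\lesssim\delta.
\]
Translate both densities in the first bound by $\wh\theta_{\wt P}-\wh\theta_{P_n}$, and average with the weights $\omega_{\wt P}/\E_*\omega_{\wt P}$. Neither operation increases total variation. The triangle inequality finishes the proof. \qed

\section{Proof of Technical Details}\label{app:tech}

\subsection{Proof of Lemma~\ref{lem:etel}}

(a) We may assume that the weights $w$ exist. Then $\ell$ is the Kullback--Leibler divergence $\mathrm{KL}(w'\|w)$, where $w'$ is uniform. Pinsker's inequality gives
\[
|a|=\Big|\sum_j(N^{-1}-w_j)y_j\Big|\le M\sqrt{2\ell}.
\]

(b) If $a=0$, the weights are uniform and $\ell=0$. Otherwise let $\Lambda(\lambda)=\log\big(N^{-1}\sum_je^{\lambda^Ty_j}\big)$. Its third derivative is the third central moment of a distribution on the $y_j$, so it has norm at most $(2M)^3$ as a trilinear form. Hence
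\[
\Lambda(\lambda)=a^T\lambda+\tfrac12\lambda^T\Sigma\lambda+O(|\lambda|^3),\qquad
\nabla\Lambda(\lambda)=a+\Sigma\lambda+O(|\lambda|^2).
\]
On the sphere $|\lambda|=4|a|/\kappa$ we get $\Lambda(\lambda)\ge|\lambda|(|a|-C|a|^2)>0=\Lambda(0)$, provided $|a|$ is small. So $\Lambda$ has a stationary point $\lambda$ inside this sphere, and $\lambda=-\Sigma^{-1}a+O(|a|^2)$.

The weights $w_j=N^{-1}e^{\lambda^Ty_j-\Lambda(\lambda)}$ are feasible, because $\nabla\Lambda(\lambda)=0$. They are the ETEL weights, because every feasible $w'$ satisfies $\sum_jw_j'\log(Nw_j')=\mathrm{KL}(w'\|w)-\Lambda(\lambda)$. Therefore
\[
\ell=\Lambda(\lambda)-a^T\lambda=\tfrac12\lambda^T\Sigma\lambda+O(|a|^3)=\tfrac12a^T\Sigma^{-1}a+O(|a|^3).\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:data}}

Let $f_\theta$ be a coordinate of $g_\theta$, of $g_\theta g_\theta^T$ or of $g_\theta-g_{\theta^*}$, or the function $|g_\theta-g_{\theta^*}|^2$. Rescale it by a constant so that $|f_\theta|\le1$ and $|f_\theta-f_{\theta'}|\le|g_\theta-g_{\theta'}|$. Let $X_1',\dots,X_n'$ be an independent copy of the data. For $|\lambda|\le1$ put
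\[
T_\theta=\sum_{i=1}^n\Big\{\lambda\big(f_\theta(X_i)-f_\theta(X_i')\big)-\lambda^2\big(f_\theta(X_i)^2+f_\theta(X_i')^2\big)\Big\}.
\]
Swap each pair $(X_i,X_i')$ independently with probability $1/2$, which preserves the joint law. Since $\cosh(\lambda(x-y))\le e^{\lambda^2(x^2+y^2)}$, the mean of $e^{T_\theta}$ over the swaps is at most $1$.

By Assumption~\ref{A2}, $\Theta$ has a $(1/n)$-net of size at most $n^C$ in the pseudo-metric of the pooled sample. The swaps do not affect this net, and moving $\theta$ to its nearest net point changes $T_\theta$ by at most $6$. Hence $\E\sup_\theta e^{T_\theta}\le e^6n^C$. With $\sigma_\theta^2=(P_n+P)f_\theta^2$, Jensen's inequality over the copy gives
\[
\E\sup_\theta\exp\big(n\lambda(P_n-P)f_\theta-n\lambda^2\sigma_\theta^2\big)\le e^6n^C.
\]
Apply Markov's inequality, with a union bound over $\lambda=\pm1/j$, $1\le j\le n$, and over the finitely many families $f$. With probability at least $1-n^{-2}$, we get $|(P_n-P)f_\theta|\le\sigma_\theta^2/j+Cjr_n^2$ for all $f$, $\theta$ and $j$. Taking $j=1\vee\lceil\sigma_\theta/r_n\rceil\le n$ yields
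\[
|(P_n-P)f_\theta|\lesssim r_n(\sigma_\theta+r_n).
\]
Since $\sigma_\theta^2\le2$, this gives \eqref{B1}. If $f_\theta\ge0$, then $\sigma_\theta^2\le(P_n+P)f_\theta$. In that case $(P_n-P)f_\theta\le\frac12(P_n+P)f_\theta+Cr_n^2$, which rearranges to \eqref{B2}. Finally, for the coordinates of $g_\theta-g_{\theta^*}$, \eqref{B2} shows that $\sigma_\theta\lesssim t^\beta+r_n$, which gives \eqref{B3}. \qed

\subsection{Proof of Remark~\ref{rem:sharp}}\label{app:sharp}

This refinement is not needed for the theorems. In Lemma~\ref{lem:etel}(b), let $T$ be the third central moment tensor of the $y_j$ and let $u=\Sigma^{-1}a$. The fourth derivative of $\Lambda$ is also bounded. So $\lambda=-u-\frac12\Sigma^{-1}T[u,u]+O(|a|^3)$, and
\[
\ell=\tfrac12\lambda^T\Sigma\lambda+\tfrac16T[\lambda,\lambda,\lambda]+O(|a|^4)
=\tfrac12a^T\Sigma^{-1}a+\tfrac13T[u,u,u]+O(|a|^4).
\]
In Appendix~\ref{app:cv}, add Bernstein's bound for third moments to $\mathcal E_\theta$. In Step~4 the two samples then satisfy $\wt T=T+O(\sqrt{L/m}+\eta)$ and $\wt u=u+\wt\Sigma^{-1}v$. So their cubic terms differ by $O\big(r^3\sqrt{L/m}+r^2\eta\big)$. The term $Lr$ in \eqref{eq:rem} can therefore be replaced by
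\[
Lr\sqrt{L/m}+L\eta+nr^4\lesssim L^2/n+L^3/m+nL\eta^2,
\]
where we used the inequality of arithmetic and geometric means. The rest of the proof is unchanged, with $L^2/n$ in place of $Lr$ in the definition of $\epsilon$. \qed

\end{document}
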